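\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,proof}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\ms}[1]{\mathsf{#1}}
\newcommand{\mi}[1]{\mathit{#1}}
\newcommand{\mb}[1]{\mathbf{#1}}
\newcommand{\one}{\mb{1}}
\newcommand{\fuse}{\bullet}
\newcommand{\twist}{\circ}
\newcommand{\rarrow}{\twoheadrightarrow}
\newcommand{\larrow}{\rightarrowtail}
\newcommand{\garrow}{\rightsquigarrow}
\newcommand{\evalsto}{\hookrightarrow}
\newcommand{\semi}{\mathrel{;}}
\newcommand{\wt}[2]{\lVert #1 : #2 \rVert}
\newcommand{\arr}[1]{\langle #1 \rangle_P}
\newcommand{\match}[1]{\mb{match}\; #1\; \{c(\bar x) \Rightarrow e_c\}_c}
\newcommand{\rec}{\mb{rec}}

\title{A Short Proof of Substructural Parametricity}
\author{Claude}
\date{Autonomous unpublished manuscript}

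\begin{document}
\maketitle

\begin{abstract}
  An ordered polymorphic type can be so restrictive that it determines the
  behavior of its inhabitants.  Aberl\'e, Crary, Martens, and Pfenning obtain
  such results from the fundamental theorem of a logical predicate indexed by
  the elements of a monoid.  We give a simpler proof of this theorem.  Instead
  of following one resource through a typing derivation, we assign to each
  expression the set of all resources at which it satisfies the predicate.  The
  theorem becomes an inclusion of sets that needs no hypothesis on the ordered
  variables.  Its proof never splits a resource or a substitution, and seven
  short cases cover all the ordered, linear, and unrestricted typing rules.
  The free theorems for append, reversal, tree traversals, and permutations
  follow from a single choice of relation, and uniqueness of fold from one more.
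\end{abstract}

\section{Introduction}

Parametricity tells us that a polymorphic function cannot inspect the data
it is given~\cite{Reynolds83,Wadler89}.  Linear typing adds that it cannot
copy or discard them, and ordered typing~\cite{Lambek58,Polakow99} that it
cannot rearrange them.  Together, these constraints may leave the function with
no choice at all.

Aberl\'e et al.~\cite{Aberle25} make this precise with a logical predicate
$m \Vdash e \in \llbracket A\rrbracket$, where the \emph{resource} $m$ is an
element of a monoid.  Their main result, the fundamental theorem, says that if
a closing substitution satisfies the context of a well-typed term at $m$, then
the resulting closed term satisfies its type at $m$.  The proof carries the
hypothesis about the context through an induction on typing.  At an
application, for example, it factors $m$, cuts the substitution in two,
evaluates both subterms, passes from a predicate on expressions to one on
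values, and then puts the pieces back together.  Similar work is needed for the
other connectives.

In this paper we show that this bookkeeping can be avoided.  Let the
\emph{weight} $\wt{e}{A}$ be the set of all $m$ with
$m \Vdash e \in \llbracket A\rrbracket$.  Subsets of a monoid can be
multiplied, and the theorem says that a term of type $A$ with ordered variables
$(x_1 : A_1) \ldots (x_n : A_n)$ satisfies
\[
  \wt{v_1}{A_1} \cdots \wt{v_n}{A_n} \;\subseteq\; \wt{[\bar v/\bar x]e}{A}
  \qquad \mbox{for \emph{all} values $v_1, \ldots, v_n$.}
\]
This form has three advantages.  First, nothing is assumed about the $v_i$, so
there is no hypothesis to take apart, and a whole substitution can be handed to
every premise.  Second, failure to evaluate is the weight $\emptyset$, which
absorbs products, so one function does the work of the two predicates.  Third,
contexts and weights both form monoids, and weighing a context is a
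homomorphism.  It therefore commutes with whatever order a connective
prescribes, and we need not consider the connectives one at a time.

We keep the induction on typing and the usual lemma on type substitution.  Both
belong to the method of Tait and Girard~\cite{Tait67,Girard72}, and already for
the trivial monoid the theorem contains call-by-value termination of System~F.
Interpreting ordered logic in the subsets of a monoid is also an old idea (see
Section~\ref{sec:related}).  Our contribution is to use it to remove the
resource reasoning from this proof.  The whole argument is in
Sections~\ref{sec:pred} and~\ref{sec:ftlr}, and it relies on no external
results.  The later sections add recursive programs and derive the
applications.

\section{The Calculus}
\label{sec:calc}

We work from the start with the full language of~\cite{Aberle25}.  Terms carry
no types, and quantification is impredicative.
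\[
  \begin{array}{llcl}
    \mbox{Types} & A, B, C & ::= & \alpha \mid P \mid A \rarrow B \mid A \larrow B \mid A \to B \mid \forall \alpha.\, A \\
    \mbox{Positive types} & P, Q & ::= & \one \mid A \fuse B \mid A \twist B \mid {\oplus}\{\ell : A_\ell\}_{\ell \in L} \\
    \mbox{Expressions} & e & ::= & x \mid \lambda x.\, e \mid e_1\, e_2 \mid c(e_1, \ldots, e_n) \mid \match{e} \\
    \mbox{Values (closed)} & v, w & ::= & \lambda x.\, e \mid c(v_1, \ldots, v_n)
  \end{array}
\]
There may also be equirecursive type names, given by mutually recursive
definitions $F[\bar\alpha] = P$ that contain no arrows or quantifiers.  We
identify a type with the possibly infinite tree obtained by unfolding all
names.  The \emph{rank} of a type is the largest number of arrows and
quantifiers on a branch.  It is finite, because the definitions contribute
none, and this is all we will need to know about recursive types.

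We write $c : (A_1, \ldots, A_n) \triangleright P$ when $c$ is a constructor of
$P$ with component types $A_i$.  The type $\one$ has the nullary constructor
$(\,)$.  The types $A_1 \fuse A_2$ (fuse) and $A_1 \twist A_2$ (twist) have the
pair constructor, with components $A_1, A_2$.  A sum has a unary constructor
$k$ with component $A_k$ for each $k \in L$.

The connectives differ in how they arrange their parts.  For elements of any
monoid, put
\[
  \arr{Z_1, \ldots, Z_n} =
  \begin{cases} Z_n \cdots Z_1 & \mbox{if $P$ is a twist,} \\
                Z_1 \cdots Z_n & \mbox{otherwise,} \end{cases}
  \qquad
  Z * Z' =
  \begin{cases} Z\, Z' & \mbox{for the arrow $\rarrow$,} \\
                Z'\, Z & \mbox{for the arrow $\larrow$.} \end{cases}
\]
We let $\garrow$ range over arrows, and $*$ always refers to the arrow at hand.

In the judgment $\Gamma \semi \Omega \vdash e : A$, the context $\Gamma$ is
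unrestricted and $\Omega$ is ordered.  Declared variables are distinct, and
ordered contexts are multiplied by concatenation.  Expanding the schemas of
Figure~\ref{fig:rules} for each connective gives the eighteen rules
of~\cite{Aberle25}.\footnote{We follow the arXiv version, leave the context of
  type variables implicit, and correct evident misprints in $\one E$,
  ${\oplus}E$, and the type of postorder trees.}  The linear system has a
nineteenth rule, \emph{exchange}, which swaps adjacent hypotheses in $\Omega$.

\begin{figure}[ht]
\[
\begin{array}{c}
  \infer[\ms{hyp}]{\Gamma \semi x : A \vdash x : A}{}
  \hspace{3em}
  \infer[\ms{hyp}]{\Gamma, x : A \semi \cdot \vdash x : A}{}
  \\[1em]
  \infer[PI]
  {\Gamma \semi \arr{\Omega_1, \ldots, \Omega_n} \vdash c(e_1, \ldots, e_n) : P}
  {c : (A_1, \ldots, A_n) \triangleright P & \Gamma \semi \Omega_i \vdash e_i : A_i \quad (1 \le i \le n)}
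  \\[1em]
  \infer[PE]
  {\Gamma \semi \Omega_L\, \Omega\, \Omega_R \vdash \match{e} : C}
  {\Gamma \semi \Omega \vdash e : P
   & \Gamma \semi \Omega_L\, \arr{x_1 : A_1, \ldots, x_n : A_n}\, \Omega_R \vdash e_c : C
     \quad (\mbox{all } c : (\bar A) \triangleright P)}
  \\[1em]
  \infer[{\garrow}I]
  {\Gamma \semi \Omega \vdash \lambda x.\, e : A \garrow B}
  {\Gamma \semi \Omega * (x : A) \vdash e : B}
  \hspace{2em}
  \infer[{\garrow}E]
  {\Gamma \semi \Omega * \Omega' \vdash e_1\, e_2 : B}
  {\Gamma \semi \Omega \vdash e_1 : A \garrow B & \Gamma \semi \Omega' \vdash e_2 : A}
  \\[1em]
  \infer[{\to}I]
  {\Gamma \semi \Omega \vdash \lambda x.\, e : A \to B}
  {\Gamma, x : A \semi \Omega \vdash e : B}
  \hspace{2em}
  \infer[{\to}E]
  {\Gamma \semi \Omega \vdash e_1\, e_2 : B}
  {\Gamma \semi \Omega \vdash e_1 : A \to B & \Gamma \semi \cdot \vdash e_2 : A}
  \\[1em]
  \infer[\forall I]
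  {\Gamma \semi \Omega \vdash e : \forall \alpha.\, A}
  {\Gamma \semi \Omega \vdash e : A & \alpha \mbox{ not free in } \Gamma, \Omega}
  \hspace{2em}
  \infer[\forall E]
  {\Gamma \semi \Omega \vdash e : [B/\alpha]A}
  {\Gamma \semi \Omega \vdash e : \forall \alpha.\, A}
\end{array}
\]
\caption{Typing.  In ${\garrow}I$ and ${\garrow}E$ the arrow is $\rarrow$ or $\larrow$.}
\label{fig:rules}
\end{figure}

Closed expressions are evaluated by value.
\[
\begin{array}{c}
  \infer{\lambda x.\, e \evalsto \lambda x.\, e}{}
  \hspace{3em}
  \infer{e_1\, e_2 \evalsto v}{e_1 \evalsto \lambda x.\, e & e_2 \evalsto w & [w/x]e \evalsto v}
  \\[1em]
  \infer{c(\bar e) \evalsto c(\bar v)}{e_i \evalsto v_i \quad (1 \le i \le n)}
  \hspace{3em}
  \infer{\match{e} \evalsto v}{e \evalsto c(\bar v) & [\bar v/\bar x]e_c \evalsto v}
\end{array}
\]
An expression has at most one value, and every value evaluates to itself.  We
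write $e \simeq e'$ if $e$ and $e'$ have the same value or neither has one.

\section{A Set-Valued Logical Predicate}
\label{sec:pred}

Fix a monoid $M$ with unit $\epsilon$.  Its subsets form a monoid under
$X\,Y = \{m \cdot k \mid m \in X,\, k \in Y\}$, with unit $\{\epsilon\}$.  This
product is monotone, and it is empty if either factor is.  The operations
$\arr{-}$ and $*$ now apply to subsets of $M$.  For the unrestricted arrow
$\to$ we set $X * Y = X\,(Y \cap \{\epsilon\})$.

A \emph{candidate} $R$ is any function from values to subsets of $M$.  Let $S$
assign a candidate to each type variable.  The \emph{weight} $\wt{e}{A}_S$ of a
closed expression is $\wt{v}{A}_S$ if $e \evalsto v$, and $\emptyset$ if $e$ has
no value.  On values it is given by the following clauses, where we omit $S$
when it does not change.
\begin{align}
  \wt{v}{\alpha}_S &= S(\alpha)(v) \label{eq:var}\\
  \wt{c(v_1, \ldots, v_n)}{P} &= \arr{\wt{v_1}{A_1}, \ldots, \wt{v_n}{A_n}}
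     \quad \mbox{if } c : (A_1, \ldots, A_n) \triangleright P \label{eq:pos}\\
  \wt{v}{A \garrow B} &= \bigl\{ m \bigm| \{m\} * \wt{w}{A} \subseteq \wt{v\, w}{B}
     \mbox{ for all values } w \bigr\} \label{eq:arr}\\
  \wt{v}{\forall \alpha.\, A}_S &= \textstyle\bigcap_R \wt{v}{A}_{S, \alpha \mapsto R} \label{eq:all}
\end{align}
A value that does not start with a constructor of $P$ has weight $\emptyset$ at
$P$.  This is a recursion on the pair (rank of the type, size of the value),
ordered lexicographically, for all $S$ at once.  Indeed, (\ref{eq:arr}) and
(\ref{eq:all}) lower the rank, while (\ref{eq:pos}) shrinks the value without
raising the rank.  Note that $e \simeq e'$ implies $\wt{e}{A} = \wt{e'}{A}$.

To compare with~\cite{Aberle25}, write $m \Vdash^S e \in \llbracket A\rrbracket$
for $m \in \wt{e}{A}_S$, and use $[A]$ in place of $\llbracket A\rrbracket$ for
values.  A candidate is just a relation between resources and values.  At
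$A \fuse B$, clause~(\ref{eq:pos}) asks for a factorization $m = m_1 \cdot m_2$
with $m_1 \Vdash v_1 \in [A]$ and $m_2 \Vdash v_2 \in [B]$.  At a twist the
factors are reversed, at $\one$ we get $m = \epsilon$, and at a sum $m$ passes to
the component.  Clause~(\ref{eq:arr}) asks that $k \Vdash w \in [A]$ imply
$m \cdot k \Vdash v\,w \in \llbracket B\rrbracket$, with $k \cdot m$ instead for
$\larrow$, and only for $k = \epsilon$ in the case of $\to$.  These are the
defining clauses of~\cite{Aberle25}, so the predicate is the same.

We need two lemmas.  In the first, $B_S$ is the candidate $v \mapsto \wt{v}{B}_S$.

\begin{lemma}[Type Substitution]\label{lm:subst}
  (a) $\wt{e}{A}_S$ depends on $S$ only at the free variables of $A$.
  (b) $\wt{e}{[B/\alpha]A}_S = \wt{e}{A}_{S, \alpha \mapsto B_S}$.
\end{lemma}
\begin{proof}
  It suffices to treat values, and we follow the recursion defining
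  $\wt{v}{A}$.  Part~(a) holds because only (\ref{eq:var}) consults $S$.  In
  part~(b), a type variable $A$ is immediate.  Otherwise both sides unfold by
  the same clause and the induction hypothesis applies.  Under $\forall\beta$ we
  choose $\beta$ fresh, so that extending $S$ at $\beta$ leaves $B_S$ unchanged
  by~(a).
\end{proof}

\begin{lemma}[Expressions]\label{lm:exp}
  For closed expressions,
  \begin{enumerate}
  \item[(a)] $\arr{\wt{e_1}{A_1}, \ldots, \wt{e_n}{A_n}} \subseteq \wt{c(e_1, \ldots, e_n)}{P}$
    if $c : (A_1, \ldots, A_n) \triangleright P$;
  \item[(b)] $\wt{e_1}{A \garrow B} * \wt{e_2}{A} \subseteq \wt{e_1\, e_2}{B}$;
  \item[(c)] $\wt{e}{\forall \alpha.\, A}_S = \bigcap_R \wt{e}{A}_{S, \alpha \mapsto R}$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  If an operand has no value, then the left side of (a) or (b) is empty, as are
  both sides of~(c).  Otherwise, replace the operands by their values and use
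  (\ref{eq:pos}), (\ref{eq:arr}), or (\ref{eq:all}).
\end{proof}

\section{The Fundamental Theorem}
\label{sec:ftlr}

An \emph{environment} $\eta$ assigns values to the variables in scope, and
possibly to others.  It \emph{respects} $\Gamma$ if
$\epsilon \in \wt{\eta(x)}{A}$ for each $x : A$ in $\Gamma$.  We weigh an
ordered context by
\[
  \wt{\eta}{(x_1 : A_1) \ldots (x_n : A_n)} = \wt{\eta(x_1)}{A_1} \cdots \wt{\eta(x_n)}{A_n}.
\]
For fixed $\eta$, this takes concatenation to product, so it commutes with
$\arr{-}$ and with the $*$ of either ordered arrow.

\begin{theorem}[Fundamental Theorem]\label{thm:main}
  Let $\Gamma \semi \Omega \vdash e : A$, where exchange is allowed if $M$ is
  commutative.  For every $S$ and every $\eta$ that respects $\Gamma$,
  \[
    \wt{\eta}{\Omega}_S \subseteq \wt{\eta(e)}{A}_S .
  \]
\end{theorem}
Read one element at a time, this is the theorem of~\cite{Aberle25}: if the
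unrestricted variables satisfy their types at $\epsilon$ and
$m \Vdash^S \eta \in [\Omega]$, then
$m \Vdash^S \eta(e) \in \llbracket A\rrbracket$.

\begin{proof}
  We use induction on the derivation, for all $S$ and $\eta$.  Exchange does not
  alter either side when $M$ is commutative.  The following cases are
  exhaustive.
  \begin{description}
  \item[Case $\ms{hyp}$:] For an ordered variable the two sides are equal.  For
    an unrestricted one the left side is $\{\epsilon\}$, and $\eta$ respects
    $\Gamma$.

  \item[Case $PI$:] Multiply the induction hypotheses and apply
    Lemma~\ref{lm:exp}(a).

  \item[Cases ${\garrow}E$, ${\to}E$:] Combine the induction hypotheses with $*$
    and apply Lemma~\ref{lm:exp}(b).  For $\to$, note that
    $\wt{\eta}{\Omega} * \{\epsilon\} = \wt{\eta}{\Omega}$.

  \item[Case $PE$:] By the induction hypothesis for $e$, the left side is
    contained in
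    \[
      X = \wt{\eta}{\Omega_L}\; \wt{\eta(e)}{P}\; \wt{\eta}{\Omega_R}.
    \]
    If the middle factor is empty, we are done.  Otherwise
    $\eta(e) \evalsto c(\bar v)$ for some $c : (\bar A) \triangleright P$.  Put
    $\eta' = \eta[\bar x \mapsto \bar v]$.  By (\ref{eq:pos}) and the induction
    hypothesis for $e_c$,
    \[
      X = \wt{\eta'}{\Omega_L\, \arr{x_1 : A_1, \ldots, x_n : A_n}\, \Omega_R}
      \subseteq \wt{\eta'(e_c)}{C},
    \]
    and $\eta'(e_c) \simeq \eta(\match{e})$.

  \item[Cases ${\garrow}I$, ${\to}I$:] Let $w$ be a value and
    $\eta' = \eta[x \mapsto w]$.  Since $\eta(\lambda x.\, e)\, w \simeq \eta'(e)$,
    by (\ref{eq:arr}) we must show
    \[
      \wt{\eta}{\Omega} * \wt{w}{A} \subseteq \wt{\eta'(e)}{B}.
    \]
    For an ordered arrow the left side is $\wt{\eta'}{\Omega * (x : A)}$, so
    this is the induction hypothesis.  For $\to$ it is empty unless $\eta'$
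    respects $\Gamma, x : A$.  In that case it is $\wt{\eta'}{\Omega}$, and we
    have the induction hypothesis again.

  \item[Case $\forall I$:] By Lemma~\ref{lm:subst}(a), changing $S$ at $\alpha$
    affects neither $\wt{\eta}{\Omega}$ nor whether $\eta$ respects $\Gamma$.
    Hence $\wt{\eta}{\Omega}_S \subseteq \wt{\eta(e)}{A}_{S, \alpha \mapsto R}$
    for every $R$, and Lemma~\ref{lm:exp}(c) applies.

  \item[Case $\forall E$:] By the induction hypothesis, Lemma~\ref{lm:exp}(c),
    and Lemma~\ref{lm:subst}(b),
    \[
      \wt{\eta}{\Omega}_S \subseteq \wt{\eta(e)}{\forall \alpha.\, A}_S
      \subseteq \wt{\eta(e)}{A}_{S, \alpha \mapsto B_S} = \wt{\eta(e)}{[B/\alpha]A}_S. \qedhere
    \]
  \end{description}
\end{proof}

In particular, a closed well-typed term has $\epsilon$ in its weight, and so it
has a value.

\section{Recursive Programs}
\label{sec:rec}

Theorem~\ref{thm:main} covers every rule stated in~\cite{Aberle25}.  That paper
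also admits recursive programs on the informal condition that they terminate,
naming primitive recursion and sized types as examples.  It gives no rule for
them, so we supply one in the style of sized types~\cite{Hughes96,Abel16}.  For
programs whose termination is established in some other way, we prove the free
theorems in Section~\ref{sec:general}.

Add values $\varphi = \rec\, f\, x.\, e$, whose application to $w$ continues
with $[\varphi/f, w/x]e$.  The arguments above are unaffected by the new form of
value.  Write $A \le B$ if $\wt{v}{A}_S \subseteq \wt{v}{B}_S$ for all $M$, $S$,
and $v$.  A \emph{sizing} is a family $(A_i)_{i \le \kappa}$ of possibly
quantified function types, indexed by ordinals, such that
$\bigcap_{j < i} \wt{v}{A_j}_S \subseteq \wt{v}{A_i}_S$ for all $M$, $S$, and $v$
whenever $i$ is zero or a limit.  The empty intersection is $M$.  For each
sizing we have the first of the following rules.
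\[
  \infer[\ms{rec}]
  {\Gamma \semi \cdot \vdash \rec\, f\, x.\, e : A_\kappa}
  {\Gamma, f : A_i \semi \cdot \vdash \lambda x.\, e : A_{i+1} \quad (\mbox{all } i < \kappa)}
  \hspace{3em}
  \infer[\ms{sub}]
  {\Gamma \semi \Omega \vdash e : B}
  {\Gamma \semi \Omega \vdash e : A & A \le B}
\]

\begin{theorem}\label{thm:rec}
  Theorem~\ref{thm:main} remains true with the rules $\ms{rec}$ and $\ms{sub}$.
\end{theorem}
\begin{proof}
  The case of $\ms{sub}$ is immediate.  For $\ms{rec}$, let
  $\varphi = \eta(\rec\, f\, x.\, e)$ and
  $\psi = \eta[f \mapsto \varphi](\lambda x.\, e)$.  Since
  $\varphi\, w \simeq \psi\, w$ for all $w$, these two values have the same
  weight at each $A_i$.  By the induction hypothesis for the premises,
  $\epsilon \in \wt{\varphi}{A_i}$ therefore implies
  $\epsilon \in \wt{\varphi}{A_{i+1}}$.  The sizing condition handles zero and
  limits, so $\epsilon \in \wt{\varphi}{A_\kappa}$.
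\end{proof}

Primitive recursion is an instance.  Consider
\[
  \mi{llist}\; \alpha = {\oplus}\{\ms{nil} : \one,\ \ms{cons} : \alpha \fuse \mi{llist}\; \alpha\}
\]
and its truncations $L_0 = {\oplus}\{\,\}$ and
$L_{n+1} = {\oplus}\{\ms{nil} : \one,\ \ms{cons} : \alpha \fuse L_n\}$.  The weight
at $L_n$ agrees with that at $\mi{llist}\; \alpha$ on lists shorter than $n$, and
is empty elsewhere.  Thus $A_n = L_n \garrow B$ and
$A_\omega = \mi{llist}\; \alpha \garrow B$ form a sizing.  In the premise of
$\ms{rec}$ the tail has type $L_n$, so it may be passed to $f$ or, by
$\ms{sub}$, used as a list.  Other recursive types are truncated in the same
way.

\section{Free Theorems for Lists and Trees}
\label{sec:free}

Call a type of rank zero a \emph{data type}.  We define its \emph{elements} and
their \emph{frontiers}, which are words whose letters are pairs of a type
variable and a value.  Any value $v$ is an element of $\alpha$, with the
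one-letter frontier $(\alpha, v)$.  If $c : (\bar A) \triangleright P$ and each
$v_i$ is an element of $A_i$ with frontier $s_i$, then $c(\bar v)$ is an element
of $P$ with frontier $\arr{s_1, \ldots, s_n}$.

\begin{theorem}[Frontiers Are Preserved]\label{thm:frontier}
  Suppose, without exchange, that
  $\vdash f : \forall \bar\alpha.\, D_1 \rarrow \cdots \rarrow D_n \rarrow D$ for
  data types $D_i$ and $D$.  If each $u_i$ is an element of $D_i$ with frontier
  $s_i$, then $f\, u_1 \cdots u_n$ evaluates to an element of $D$ with frontier
  $s_1 \cdots s_n$.
\end{theorem}
\begin{proof}
  Let $M$ be the monoid of words and $S(\alpha)(v) = \{(\alpha, v)\}$.  By
  (\ref{eq:var}) and (\ref{eq:pos}), the weight of an element of a data type is
  the singleton of its frontier, and all other values have weight $\emptyset$.
  The fundamental theorem and Lemma~\ref{lm:exp}(b,c) give
  $\{s_1\} \cdots \{s_n\} \subseteq \wt{f\, u_1 \cdots u_n}{D}$.
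\end{proof}

Let $\mi{rlist}\; \alpha$ be $\mi{llist}\; \alpha$ with twist in place of fuse.
Omitting $\alpha$ from letters, the list $[v_1, \ldots, v_n]$ has frontier
$v_1 \cdots v_n$ at $\mi{llist}\; \alpha$ and $v_n \cdots v_1$ at
$\mi{rlist}\; \alpha$.  In either case the frontier determines the list.  For a
tree type $T = {\oplus}\{\ms{leaf} : \one,\ \ms{node} : N\}$, the choices
$N = T \fuse (\alpha \fuse T)$, $N = (T \twist \alpha) \fuse T$, and
$N = T \fuse (\alpha \twist T)$ make the frontier the inorder, preorder, and
postorder listing, respectively.

\begin{corollary}
  Without exchange, a closed term of one of the following types, quantified over
  $\alpha$, computes the function shown.
  \begin{center}
    \begin{tabular}{ll}
      $\alpha \rarrow \alpha \rarrow \alpha \fuse \alpha$ & $\lambda x.\, \lambda y.\, (x, y)$ \\
      $\mi{llist}\; \alpha \rarrow \mi{llist}\; \alpha$, \ $\mi{rlist}\; \alpha \rarrow \mi{rlist}\; \alpha$ & identity \\
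      $\mi{llist}\; \alpha \rarrow \mi{rlist}\; \alpha$, \ $\mi{rlist}\; \alpha \rarrow \mi{llist}\; \alpha$ & reversal \\
      $\mi{llist}\; \alpha \rarrow \mi{llist}\; \alpha \rarrow \mi{llist}\; \alpha$ & append \\
      $T \rarrow \mi{llist}\; \alpha$ & the traversal selected by $N$
    \end{tabular}
  \end{center}
\end{corollary}

We turn to fold, using the candidates of~\cite{Aberle25} with the list elements
themselves as generators.  Given values $g$ and $b$, define an expression for
each word $s$ of values by $\mi{fold}(\epsilon) = b$ and
$\mi{fold}(v\, s) = g\,(v, \mi{fold}(s))$.

\begin{theorem}[Fold]\label{thm:fold}
  Suppose, without exchange, that
  \[
    \vdash f : \forall \alpha.\, \forall \beta.\, (\alpha \fuse \beta \rarrow \beta) \to \beta \to \mi{llist}\; \alpha \rarrow \beta .
  \]
  Let $U$ be a set of values such that $\mi{fold}(s)$ has a value for each word
  $s$ over $U$.  Then $f\; g\; b\; [v_1, \ldots, v_n] \simeq \mi{fold}(v_1 \cdots v_n)$
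  for all $v_i \in U$.
\end{theorem}
The assumption on $U$ holds whenever $g$, $b$, and the members of $U$ are well
typed at an instance of this type, because then $\mi{fold}(s)$ is well typed too.
\begin{proof}
  Let $M$ be the free monoid on $U$, and put $S(\alpha)(v) = \{v\}$ for
  $v \in U$, $S(\alpha)(v) = \emptyset$ otherwise, and
  $S(\beta)(d) = \{s \mid \mi{fold}(s) \evalsto d\}$.  Then
  $\epsilon \in \wt{b}{\beta}$.  A member of $\wt{w}{\alpha \fuse \beta}$ is a word
  $v\, s$ with $w = (v, d)$ and $\mi{fold}(s) \evalsto d$.  Here
  $g\, w \simeq \mi{fold}(v\, s)$ has a value, so $v\, s \in \wt{g\, w}{\beta}$.
  Hence $\epsilon \in \wt{g}{\alpha \fuse \beta \rarrow \beta}$.  The list has weight
  $\{v_1 \cdots v_n\}$, so the fundamental theorem and Lemma~\ref{lm:exp}(b,c) give
  $v_1 \cdots v_n \in \wt{f\; g\; b\; [v_1, \ldots, v_n]}{\beta}$, which is the claim.
\end{proof}

\section{Linear Types}
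\label{sec:linear}

With exchange, the two ordered arrows become the linear arrow $\multimap$, and
fuse and twist become $\otimes$.

\begin{theorem}\label{thm:perm}
  With exchange, Theorem~\ref{thm:frontier} holds up to a permutation of the
  frontier.  In particular, a closed term of type
  $\forall \alpha.\, \mi{llist}\; \alpha \multimap \mi{llist}\; \alpha$ maps each
  list to a permutation of it.
\end{theorem}
\begin{proof}
  Use the free commutative monoid in the proof of Theorem~\ref{thm:frontier}.
\end{proof}

Likewise, if
$\vdash f : \forall \alpha.\, \alpha \multimap \alpha \multimap \alpha \otimes \alpha$,
then $f\, v\, w$ evaluates to $(v, w)$ or $(w, v)$.  The choice does not depend on
the arguments.  To see this, apply $f$ to $k_1((\,))$ and $k_2((\,))$, for
distinct labels that do not occur in $f$.  A successful evaluation never applies
or matches on these two values, so we may replace them by any $v$ and $w$
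throughout.

\section{Free Theorems under General Recursion}
\label{sec:general}

Finally, consider the usual rule for recursion, which is $\ms{rec}$ with all the
$A_i$ equal to one possibly quantified function type $A$ and no sizing
condition.  Programs may now diverge.  A standard unwinding
argument~\cite{Pitts00} shows that our conclusions hold for those that do not.

\begin{theorem}\label{thm:general}
  Add general recursion to Figure~\ref{fig:rules}.  The conclusions of
  Theorems~\ref{thm:frontier}, \ref{thm:fold}, and~\ref{thm:perm} hold whenever
  the application of $f$ has a value.
\end{theorem}
\begin{proof}
  Annotate each $\rec$ with a natural number.  Applying $\rec^{n+1} f\, x.\, e$
  substitutes $\rec^n f\, x.\, e$ for $f$, and an application of $\rec^0$ has no
  value.  In this language, give expressions without a value the weight $M$
  instead of $\emptyset$.  The old convention was used only in
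  Lemma~\ref{lm:exp} and the case $PE$, to dismiss an operand without a value.
  The whole expression then has no value either, so its weight is now $M$ and
  the claims still hold.  Moreover, $\epsilon \in \wt{\eta(\rec^n f\, x.\, e)}{A}$
  by induction on $n$: the weight is $M$ for $n = 0$, and the step is as in
  Theorem~\ref{thm:rec}.  So the fundamental theorem holds for every annotation
  of a well-typed term.  The three proofs now apply to any annotated application
  that has a value.  For fold we may take $U$ to be all values, since $g\, w$ has
  weight $M$ when it has no value.

  Suppose $e \evalsto v$ by a derivation with $k$ nodes.  Any annotation of $e$
  by numbers at least $n + k$ evaluates to an annotation of $v$ by numbers at
  least $n$.  This follows by induction on the derivation, as each node lowers
  an annotation by at most one.  Conversely, erasing the annotations from an
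  evaluation gives an evaluation.  We can thus annotate the given application,
  draw the conclusion there, and erase.
\end{proof}

\section{Related Work}
\label{sec:related}

The calculus, the predicate, the fundamental theorem, and its applications to
lists, trees, and fold are due to Aberl\'e et al.~\cite{Aberle25}, whose proof is
the only earlier one we know.  Before that, Zhao et al.~\cite{Zhao10} established
parametricity for a linear calculus with a relation on open terms.  Abel and
Bernardy~\cite{Abel20} derive free theorems for graded types from
resource-indexed relations, and their recent work~\cite{Bernardy26} studies such
relations for more general modalities over a linear calculus.

The algebra of subsets of a monoid goes back to the Lambek
calculus~\cite{Lambek58}.  It underlies Girard's phase semantics~\cite{Girard87}
and is a basic example of a quantale, the structure Yetter~\cite{Yetter90} used
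for noncommutative linear logic.  There it interprets provability.  Our proof
runs the same kind of soundness argument pointwise in the values.  Relations on
programs with more than two truth values appear in the metric semantics of Reed
and Pierce~\cite{Reed10} and the quantale-valued relations of
Gavazzo~\cite{Gavazzo18}, who use them to measure distances.

Treating all positive connectives through their constructors is familiar from
focusing, as in Zeilberger~\cite{Zeilberger08}.  Theorem~\ref{thm:frontier} has a
denotational counterpart in the work of Schaefer et al.~\cite{Schaefer25}, where
ordered types denote grammars and terms transform parse trees of a fixed string.

\section{Conclusion}

We have proved the fundamental theorem of substructural parametricity by
multiplying sets of resources.  What remains is the ordinary Tait--Girard
argument, with conjunction replaced by a product that need not be commutative or
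idempotent.  A natural next question is whether the proof stays this short for
ordered adjoint logic~\cite{Roshal26}, where weakening, contraction, and mobility
are controlled separately.

\end{document}
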